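\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[Quiver structures in topological strings]{Quiver structures in
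topological strings:\\ toric Calabi-Yau 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo and Zhu identified the reduced open string partition function of
$\C^3$ with the generating series of a loop quiver, and asked whether
every toric Calabi-Yau 3-fold $X$ has such a quiver. Finite quivers were
known only when $X$ has no compact divisor. We prove that for every $X$,
every outer Aganagic-Vafa brane and every framing, the reduced partition
function is the normalized Donaldson-Thomas series of a finite symmetric
quiver with a potential and nilpotency conditions. The string parameter
$q$ becomes the cardinality of a finite field. A single quiver gives the
amplitudes of all partitions, as expectation values of the unipotent
characters of $GL_n(\F_q)$. It follows that the Ooguri-Vafa and
Gopakumar-Vafa invariants of $X$, in all genera, are given by finite sums
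of Donaldson-Thomas invariants of symmetric quivers. We also prove that
if $X$ has a compact divisor, then no finite quiver without such extra
data gives the partition function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with what the BPS invariants of topological
strings count. Let $X$ be a smooth semi-projective toric Calabi-Yau
3-fold. Put $q=e^{\sqrt{-1}g_s}$ and $\{r\}=q^{r/2}-q^{-r/2}$. Gopakumar
and Vafa \cite{GV} wrote the closed string partition function as
\begin{align}\label{GV}
Z_X(Q)=\exp\Big(\sum_{r\geq1}\sum_{\beta\neq0}
\frac{N_\beta(q^r)}{r\{r\}^2}Q^{r\beta}\Big),\quad
N_\beta(q)=\sum_{g\geq0}(-1)^{g-1}n_{g,\beta}\{1\}^{2g}.
\end{align}
For open strings, place in $X$ an outer Aganagic-Vafa brane (AV-brane)
$D_\tau$ with framing $\tau\in\Z$, and keep one eigenvalue $x$ of its
holonomy. After division by $Z_X$ one gets the reduced open string
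partition function, whose form was predicted by Ooguri and Vafa
\cite{OV}:
\begin{align}\label{OV}
\tilde Z^{(X,D_\tau)}(x,Q)=\exp\Big(\sum_{r\geq1}\sum_{n\geq1,\,\beta}
\frac{N_{n,\beta}(q^r)}{r\{r\}}x^{rn}Q^{r\beta}\Big).
\end{align}
The numbers $n_{g,\beta}$ are integers \cite{Ko}, and so are the open
BPS invariants \cite{Yu}. For the analogous statement on framed links,
see \cite{LPZ}.

Luo and Zhu \cite{LZ} gave these integers a meaning when $X=\C^3$ and
$\tau\leq-1$. They observed that $\tilde Z^{(\C^3,D_\tau)}$ is the
Hilbert-Poincar\'e series of the Cohomological Hall algebra \cite{KS} of
the $|\tau|$-loop quiver, so that the Ooguri-Vafa invariants are
Donaldson-Thomas (DT) invariants. They asked whether a quiver with this
property exists for every toric Calabi-Yau 3-fold with an outer brane.
Their parallel question for knots is the subject of the knots-quivers
correspondence \cite{KRSS}.

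In the toric case, Zhu \cite{Zhu} related the framed $\C^3$ to quiver
varieties. Panfil and Su{\l}kowski \cite{PS} found quivers for all strip
geometries (see also \cite{KPSS}), and Cheng and Su{\l}kowski \cite{CS}
treated the closed topological vertex. None of these 3-folds has a
compact divisor. The case of compact divisors, beginning with local
$\mathbb{P}^2$, is raised again in \cite{PS}, and the absence of a
quiver description there is noted in \cite{BIJ}.

We answer the question in two parts. The first is negative. For a
symmetric integer matrix $C$ let
\begin{align}\label{PC}
P_C(w)=\sum_{d}(-q^{1/2})^{\sum_{i,j}C_{ij}d_id_j}
\prod_i\frac{w_i^{d_i}}{(1-q)\cdots(1-q^{d_i})}.
\end{align}
These are the series used in \cite{LZ,KRSS,PS}. They include the
Hilbert-Poincar\'e series of all finite symmetric quivers without
potential.

\begin{theorem}\label{nogo}
Suppose that $X$ has a compact toric divisor. Then there is no finite
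symmetric integer matrix $C$, and no substitution
$w_i=\pm q^{k_i/2}x^{n_i}Q^{\beta_i}$ with $(n_i,\beta_i)\neq0$, for
which $\tilde Z^{(X,D_\tau)}=P_C(w)/(P_C(w)|_{x=0})$.
\end{theorem}

The main result is that the answer becomes positive for every $X$ once
we admit two standard ingredients of DT theory \cite{KS,DM}, a potential
and nilpotency conditions. A \emph{quiver datum} consists of a finite
symmetric quiver $\Gamma$, a potential $W$ in the path ring $\Z\Gamma$,
a finite set $\fn\subset\Z\Gamma$, and a weight
$w_i=q^{k_i/2}x^{n_i}Q^{\beta_i}$ at each vertex. Let $q$ now be a prime
power and $\psi$ a nontrivial additive character of $\F_q$. Let $R_d$ be
the set of representations of $\Gamma$ on $\bigoplus_i\F_q^{d_i}$ in
which the elements of $\fn$ act nilpotently. The DT series of the datum
is
\begin{align}\label{A}
A(x,Q)=\sum_d\frac{(-q^{1/2})^{\chi_\Gamma(d,d)}\,w^d}
{\prod_i|GL_{d_i}(\F_q)|}\sum_{M\in R_d}\psi(\tr W(M)),
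\end{align}
where $\chi_\Gamma$ is the Euler form. This is the finite field form of
the motivic series of the Cohomological Hall algebra; see \cite{KS} and
\cite[Section 6]{Mo}. For $W=0$ and $\fn=\emptyset$ it is a series of
the form (\ref{PC}). No negative numbers of arrows and no further
quadratic twist are allowed in (\ref{A}).

\begin{theorem}\label{main}
For every $X$, every outer AV-brane and every $\tau\in\Z$, there is a
quiver datum such that, for all $q$ and $\psi$,
\begin{align*}
\tilde Z^{(X,D_\tau)}(x,Q)=\frac{A(x,Q)}{A(0,Q)}.
\end{align*}
Only finitely many $d$ contribute to each coefficient of $A$.
\end{theorem}

The quotient is again a sum of the form (\ref{A}), taken over the
representations which are generated at the vertices with $n_i>0$
(Lemma \ref{generated}).

Theorem \ref{main} is a special case of a statement on all partitions
and all outer branes at once. Let $Z_{\lambda^1\cdots\lambda^r}$ be the
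amplitude of $X$ with partitions $\lambda^j$ on $r$ framed noncompact
edges of the toric graph. Let $\chi^\lambda$ be the unipotent character
of $GL_{|\lambda|}(\F_q)$, extended by zero to all other square matrices.

\begin{theorem}\label{colors}
There are a quiver datum and elements $\ell_1,\dots,\ell_r\in\Z\Gamma$,
each acting on a sum of vertex spaces, such that for all $q$, $\psi$ and
all partitions $\lambda^1,\dots,\lambda^r$,
\begin{align*}
\frac{Z_{\lambda^1\cdots\lambda^r}}{Z_X}=
\frac{A(\chi^{\lambda^1},\dots,\chi^{\lambda^r})}
{A(\chi^\emptyset,\dots,\chi^\emptyset)}.
\end{align*}
Here $A(f_1,\dots,f_r)$ is the sum (\ref{A}) with
$\prod_jf_j(\ell_j(M))$ inserted.
\end{theorem}

There is also a closed string version.

\begin{theorem}\label{closed}
Choose an integer $\gamma_e\geq0$ for each compact edge $e$ of the toric
graph. There is a quiver datum, with finitely many $d$ contributing to
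each power of $Q$, such that for all $q$ and $\psi$,
\begin{align*}
\frac{Z_X(q^{\gamma_e}Q_e)}{Z_X(Q_e)}=\frac{A(1,Q)}{A(0,Q)}.
\end{align*}
\end{theorem}

Write $w^d=q^{k(d)/2}x^{n(d)}Q^{\beta(d)}$, and let $\Omega_d$ be the DT
invariants of a datum, defined in (\ref{Omega}).

\begin{corollary}\label{BPS}
For the data of Theorems \ref{main} and \ref{closed} respectively, we
have the finite sums
\begin{align*}
N_{n,\beta}(q)=\sum_{\substack{n(d)=n\\ \beta(d)=\beta}}
q^{k(d)/2}\Omega_d,\qquad
\frac{q^{\gamma\cdot\beta}-1}{\{1\}}N_\beta(q)=
\sum_{\substack{n(d)>0\\ \beta(d)=\beta}}q^{k(d)/2}\Omega_d.
\end{align*}
\end{corollary}

The proof realizes the state space $\Lambda$ of the topological vertex
as the span of the unipotent characters. Framing and the disc amplitude
then come from simple quivers. The difficulty lies in the coproduct and
the transposition $\lambda\mapsto\lambda^t$. On characters they are
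parabolic restriction and Alvis-Curtis duality, and neither is visibly
of the form (\ref{A}). For functions on nilpotent matrices, however,
both can be obtained from the Fourier transform. Passing through
nilpotent matrices distorts the scalar product, and it mixes the
unipotent characters with the others. The key step is Lemma \ref{Pi},
where three such passages are combined so that both defects cancel. The
other characters then contribute a factor which does not see the branes.

The characters of $GL_n(\F_q)$ were used by Hausel and
Rodriguez-Villegas \cite{HRV} to count points of character varieties,
and Chuang, Diaconescu and Pan \cite{CDP} related those counts to BPS
states of local curves. Our use of unipotent characters is suggested by
these works. The basic properties of the Fourier transform used here are
classical \cite{Ka,Le}. Our quivers should not be confused with the
quivers of brane tilings \cite{Sz,MR}. There $q$ records a dimension,
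the D0-brane charge, and infinitely many dimension vectors lie over one
curve class. Here, as in \cite{LZ}, $q$ is the motivic variable.

\textbf{Questions}: The quivers below are explicit, but they are large
and not canonical. We do not claim that their cohomology is pure, so $q$
records weights rather than cohomological degrees, and no positivity
follows. Can one choose a pure model? Can the nilpotency conditions be
removed by changing the potential?

Section 2 recalls the topological vertex. Section 3 introduces the
operators defined by quivers and shows that they can be composed. In
Section 4 we construct the vertex from such operators. Theorems
\ref{main}--\ref{closed} and Corollary \ref{BPS} are deduced in Section
5. Theorem \ref{nogo} is proved in Section 6, using a transcendence
lemma from the appendix.

\section{Topological strings on toric Calabi-Yau 3-folds}

\subsection{The topological vertex}
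Let $\Lambda$ be the Hopf algebra of symmetric functions \cite{Mac},
with Schur functions $s_\lambda$, complete functions $h_n$ and power
sums $p_n$. Its scalar product, coproduct and antipode are
\begin{align*}
\langle s_\lambda,s_\mu\rangle=\delta_{\lambda\mu},\qquad
\Delta s_\lambda=\sum_\eta s_{\lambda/\eta}\otimes s_\eta,\qquad
Ss_\lambda=(-1)^{|\lambda|}s_{\lambda^t}.
\end{align*}
Put $\kappa_\lambda=\sum_i\lambda_i(\lambda_i-2i+1)$. The framing
operator is
\begin{align*}
\Theta s_\lambda=\theta_\lambda s_\lambda,\qquad
\theta_\lambda=(-1)^{|\lambda|}q^{\kappa_\lambda/2}.
\end{align*}
We denote by $f\mapsto f(q^{\nu+\rho})$ the ring homomorphism
\begin{align*}
p_n\mapsto\frac1{\{n\}}+\sum_i\big(q^{n(\nu_i-i+1/2)}-q^{n(-i+1/2)}\big),
\end{align*}
and we write $\ev(f)=f(q^\rho)$ for the case $\nu=\emptyset$. The
topological vertex \cite{AKMV}, in the form given in
\cite[Section 3.3]{ORV}, is
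\begin{align}\label{vertex}
C_{\lambda\mu\nu}=q^{(\kappa_\lambda+\kappa_\nu)/2}s_{\nu^t}(q^\rho)
\sum_\eta s_{\lambda^t/\eta}(q^{\nu+\rho})\,s_{\mu/\eta}(q^{\nu^t+\rho}).
\end{align}
We need one known identity. The Hopf link form is the bilinear form
$\cL(f,s_\nu)=s_\nu(q^\rho)f(q^{\nu+\rho})$. By \cite{Zhou}, or by the
cyclic symmetry $C_{\lambda\mu\emptyset}=C_{\emptyset\lambda\mu}$ of the
vertex \cite{ORV},
\begin{align}\label{hopf}
\cL(s_\lambda,s_\nu)=q^{(\kappa_\lambda+\kappa_\nu)/2}
\sum_\eta s_{\lambda^t/\eta}(q^\rho)\,s_{\nu^t/\eta}(q^\rho).
\end{align}

\subsection{Closed and open partition functions}
The toric graph of $X$ is a finite planar trivalent graph. Each oriented
compact edge $e$ has a variable $Q_e$ and an integer $\tau_e$, the
normal bundle of the corresponding curve being
$\mathcal{O}(\tau_e-1)\oplus\mathcal{O}(-\tau_e-1)$. Choose $r$
noncompact edges, with framings $\tau_j$ and partitions $\lambda^j$, and
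put the empty partition on the other noncompact edges. The gluing rule
of \cite{AKMV} reads
\begin{align}\label{gluing}
Z_{\lambda^1\cdots\lambda^r}=\prod_j\theta_{\lambda^j}^{\tau_j}
\sum_{(\lambda_e)}\prod_e(-Q_e)^{|\lambda_e|}\theta_{\lambda_e}^{\tau_e}
\prod_vC_v.
\end{align}
Here $e$ carries $\lambda_e$ at its tail and $\lambda_e^t$ at its head,
and $C_v$ is (\ref{vertex}) evaluated on the three partitions at the
vertex $v$ in cyclic order. By \cite{LLLZ,MOOP}, this formula computes
the closed and open Gromov-Witten invariants of $X$. In particular,
\begin{align*}
Z_X=Z_\emptyset,\qquad
\tilde Z^{(X,D_\tau)}=\sum_{n\geq0}x^nZ_{(n)}/Z_X.
\end{align*}
Until Section 6 the $Q_e$ are independent variables, and
$\beta=(\beta_e)$ is a vector of nonnegative integers with sum
$|\beta|$. The usual invariants are obtained by summing over all $\beta$
in a homology class. Exponents of $x$ and $Q$ are always nonnegative.

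\section{Quivers and finite general linear groups}

Fix a prime power $q$, a square root $q^{1/2}$ and a character $\psi$.
All quiver data below are independent of these choices. Put
$G_n=GL_n(\F_q)$ and $G_d=\prod_iG_{d_i}$.

\subsection{Donaldson-Thomas series}
The Euler form of $\Gamma$ is
$\chi_\Gamma(d,d')=\sum_id_id'_i-\sum_{i\to j}d_id'_j$, and $\Gamma$ is
symmetric if this form is symmetric. A representation $M$ of $\Gamma$
gives an action of $\Z\Gamma$ on $\bigoplus_iM_i$, and traces and
nilpotency refer to this action. Only the closed paths in $W$ contribute
to $\tr W$.

\begin{lemma}\label{generated}
The quotient $A(x,Q)/A(0,Q)$ is the sum (\ref{A}) restricted to the
representations generated by the spaces $M_i$ with $n_i>0$.
\end{lemma}

\begin{proof}
Every $M$ has a unique subrepresentation $M'$ which is generated at
these vertices and for which $M''=M/M'$ vanishes at them. The nilpotency
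conditions hold for $M$ if and only if they hold for $M'$ and $M''$, and
$\tr W$ is additive. Let $d',d''$ be the two dimension vectors. The
subspace underlying $M'$ can be chosen in
$|G_d|/(|G_{d'}||G_{d''}|q^{\sum d'_id''_i})$ ways, and the off-diagonal
blocks of the arrows in $q^{\sum_{i\to j}d''_id'_j}$ ways. Since
$\Gamma$ is symmetric, the resulting factor $q^{-\chi_\Gamma(d'',d')}$
cancels the cross term in $(-q^{1/2})^{\chi_\Gamma(d,d)}$. Hence
$A(x,Q)$ is the restricted sum times $A(0,Q)$.
\end{proof}

Let $A^{(m)}(w)$ be the series (\ref{A}) in independent variables $w_i$,
formed over $\F_{q^m}$ with the square root $(q^{1/2})^m$ and the
character $\psi\circ\mathrm{Tr}$. The DT invariants
$\Omega_d=\Omega_d^{(1)}$ are determined recursively by
\begin{align}\label{Omega}
A^{(m)}(w)=\exp\Big(\sum_{r\geq1}\sum_{d\neq0}
\frac{\Omega_d^{(mr)}}{r\{mr\}}w^{rd}\Big),\qquad m\geq1.
\end{align}

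\subsection{The Hall algebra of matrices}
Let $\cC_n$ be the space of conjugation invariant complex functions on
$n\times n$ matrices over $\F_q$, and let $\cC=\bigoplus_{n\geq0}\cC_n$.
An element of $\cC_n$ is taken to vanish on matrices of any other size.
Define a bilinear form on each $\cC_n$ and a product $m$ on $\cC$ by
\begin{align*}
\langle f,f'\rangle=\frac1{|G_n|}\sum_gf(g)f'(g),\qquad
(f*f')(g)=\sum_{gV'\subset V'}f(g|_{V'})f'(g|_{V/V'}).
\end{align*}
The adjoint of $m$ is the coproduct
\begin{align*}
(\Delta f)(g_1,g_2)=q^{-n_1n_2}\sum_y
f\begin{pmatrix}g_1&y\\0&g_2\end{pmatrix}.
\end{align*}
Let $\cN$ and $\cG$ be the subspaces of functions supported on nilpotent
and on invertible matrices. We use the following classical facts; see
\cite{Gr}, \cite[Chapters II--IV]{Mac} and \cite[Chapter III]{Ze}.

\begin{itemize}
\item[(H1)] $\cC$ is a connected graded Hopf algebra, commutative and
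cocommutative. It is the tensor product of the classical Hall algebras
of the closed points of the affine line. Restriction to the matrices
with eigenvalues in a given Galois stable set is a Hopf endomorphism. In
particular $\cN$ and $\cG$ are Hopf subalgebras.
\item[(H2)] $\cN$ is the polynomial algebra on the indicator functions
of the zero matrices of sizes $n\geq1$.
\item[(H3)] Sending $h_n$ to the trivial character of $G_n$ embeds
$\Lambda$ in $\cG$, and $s_\lambda$ becomes the real irreducible
character $\chi^\lambda$. We have $\cG=\Lambda\otimes\cG'$ as Hopf
algebras with bilinear forms. Here $\cG'$ has a basis of irreducible
characters $\xi'$, and the products $\chi^\lambda*\xi'$ are exactly the
irreducible characters of the groups $G_n$.
\end{itemize}

Let $u_n$ be the indicator function of the nilpotent $n\times n$
matrices. Let $b_n$ be $(-1)^nq^{\binom n2}$ times the indicator
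function of the zero matrix. Put $U=\sum u_n$ and $B=\sum b_n$. The
formula for $\Delta$ shows that $U$ is group-like, so
$U=\exp(\sum_{n\geq1}z_n/n)$ with $z_n$ primitive of degree $n$.

\begin{lemma}\label{UB}
We have $B*U=1$. Hence $B$ is group-like, $Sb_n=u_n$, $Su_n=b_n$, and
$\cN=\C[z_1,z_2,\dots]$. Moreover
\begin{align*}
\langle z_n,B\rangle=\frac1{1-q^n},\qquad
\langle z_n,U\rangle=\frac1{q^n-1},\qquad
\langle z_n,z_n\rangle=\frac n{q^n-1}.
\end{align*}
\end{lemma}

\begin{proof}
On a nilpotent matrix with kernel of dimension $k>0$, the value of $B*U$
is $\sum_j(-1)^jq^{\binom j2}\binom kj_q=0$. This and (H2) give the
first assertions. Pairing with a group-like element is a ring
homomorphism, and
\begin{align*}
\sum_n\langle u_n,B\rangle t^n=\sum_n\frac{t^n}{(1-q)\cdots(1-q^n)}
=\exp\Big(\sum_{n\geq1}\frac{t^n}{n(1-q^n)}\Big).
\end{align*}
This gives $\langle z_n,B\rangle$. A primitive element is orthogonal to
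products of elements of positive degree, so
$\langle z_n,U\rangle=\langle z_n,z_n\rangle/n=-\langle z_n,B\rangle$.
\end{proof}

By a Hopf map we mean a homomorphism of graded Hopf algebras. For two
Hopf maps with the same source and target, put
\begin{align*}
T_1\boxplus T_2=m\circ(T_1\otimes T_2)\circ\Delta.
\end{align*}
Our Hopf algebras are the symmetric algebras on their primitive
elements. So a Hopf map is determined by its restriction to primitive
elements, where $\boxplus$ becomes ordinary addition. The adjoint $T^*$
of a Hopf map is a Hopf map, and both composition and adjunction
distribute over $\boxplus$.

For an integer polynomial $a$ in $q^{\pm1/2},x,Q$, let $[a]$ be the Hopf
endomorphism which multiplies primitive elements of degree $n$ by
$a(q^{n/2},x^n,Q^n)$. Then $[a+a']=[a]\boxplus[a']$ and $[-1]=S$. If $a$
is a monomial with coefficient $1$, then $[a]$ is multiplication by
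$a^n$ in degree $n$.

\subsection{Operators defined by quivers}
For a set $J$ of vertices, let $1_J\in\Z\Gamma$ be the corresponding
idempotent, $M_J=\bigoplus_{i\in J}M_i$ and $d_J=\dim M_J$. A \emph{leg}
is a pair $(J,\ell)$ with $\ell\in1_J\Z\Gamma1_J$. It gives an
endomorphism $\ell(M)$ of $M_J$. A datum with legs
$\ell_1,\dots,\ell_r$ defines a multilinear form $A(f_1,\dots,f_r)$ on
$\cC$, by insertion of $\prod_jf_j(\ell_j(M))$ in (\ref{A}).

\begin{definition}
An operator $T:\cC^{\otimes r}\to\cC^{\otimes s}[x][[Q]]$, given for all
$q^{1/2}$ and $\psi$, is \emph{realizable} if there is one datum, with
$r$ input legs and $s$ output legs, such that
\begin{align*}
\langle T(f_1\otimes\cdots\otimes f_r),f'_1\otimes\cdots\otimes f'_s\rangle
=A(f_1,\dots,f_r,f'_1,\dots,f'_s),
\end{align*}
and such that for a constant $c$ independent of $q$,
\begin{align}\label{bound}
R_d\neq\emptyset\quad\Longrightarrow\quad
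\sum_id_i\leq c\Big(|\beta(d)|+\sum_{\text{input legs}}d_J\Big).
\end{align}
\end{definition}

An operator between tensor products of copies of $\cN$ and $\cG$ is
viewed as an operator on tensor powers of $\cC$, by first restricting
the functions to nilpotent or invertible matrices.

To \emph{add a block} $M_J\to M_{J'}$ means to add one arrow $i\to j$
for each $(i,j)\in J\times J'$. We always add blocks in opposite pairs.
This keeps the quiver symmetric, and multiplies
$(-q^{1/2})^{\chi_\Gamma(d,d)}$ by $q^{-d_Jd_{J'}}$.

\begin{lemma}\label{invert}
Let $\varphi\in1_{J'}\Z\Gamma1_J$. One can enlarge the datum, without
adding vertices, so that the effect on (\ref{A}) is to restrict the sum
to those $M$ for which $\varphi(M):M_J\to M_{J'}$ is bijective. In the
new datum $R_d$ is empty unless $d_J=d_{J'}$.
\end{lemma}

\begin{proof}
Add blocks $\varphi':M_{J'}\to M_J$ and $\varphi'':M_J\to M_{J'}$. Add
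$\varphi''(\varphi'\varphi\varphi'-\varphi')$ to $W$, and add
$\varphi\varphi'-1_{J'}$ and $\varphi'\varphi-1_J$ to $\fn$. The new
nilpotency conditions force $\varphi$ and $\varphi'$ to be bijective.
The sum over $\varphi''$ cancels the factor $q^{-d_Jd_{J'}}$ and imposes
$\varphi'\varphi\varphi'=\varphi'$. The only remaining choice is
$\varphi'=\varphi^{-1}$, which satisfies all the new conditions.
\end{proof}

We say in this case that $\varphi$ has been \emph{inverted}.

\begin{proposition}\label{compose}
Realizable operators are closed under tensor products, permutations of
the factors and composition.
\end{proposition}

\begin{proof}
For tensor products take the disjoint union of the data, and for
permutations renumber the legs. To realize $T_2T_1$, start with the
disjoint union. For each output leg $(J,g)$ of $T_1$ and the matching
input leg $(J',h)$ of $T_2$, add blocks $\varphi:M_J\to M_{J'}$ and
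$\varphi^*:M_{J'}\to M_J$. Add $\varphi^*(\varphi g-h\varphi)$ to $W$,
invert $\varphi$, and discard the two legs. The sum over $\varphi^*$
cancels $q^{-d_Jd_{J'}}$, and the total effect is to insert
\begin{align*}
K(g,h)=\#\{\varphi\text{ bijective}:\varphi g=h\varphi\}.
\end{align*}
We have $\langle K(g,\cdot),f\rangle=f(g)$ for $f\in\cC$. Thus $K$ is
the reproducing kernel of the bilinear form, and the new datum computes
$T_2T_1$. If $R_d\neq\emptyset$, the input dimensions of $T_2$ equal the
output dimensions of $T_1$. So the two bounds (\ref{bound}) combine to a
bound of the same form.
\end{proof}

We will use a few elementary operators. Let $\pi_0$ be restriction to
nilpotent matrices, and $\pi_1$ restriction to the matrices $g$ with $g$
and $g-1$ invertible. Let $\iota:\cN\to\cG$ be the Hopf map
$(\iota f)(g)=f(g-1)$. Put
\begin{align*}
\Sigma(f\otimes f')(g)&=\sum_{V=V'\oplus V''}f(g|_{V'})f'(g|_{V''}),\\
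(\cF f)(h)&=(-1)^nq^{-\binom n2}\sum_gf(g)\psi(\tr gh),\qquad f\in\cC_n,
\end{align*}
where the first sum is over $g$-invariant decompositions. Suppose that
no matrix in the support of $f$ shares an eigenvalue with a matrix in
the support of $f'$. Then each subspace contributing to $f*f'$ has a
unique invariant complement, so
\begin{align}\label{disjoint}
\Sigma(f\otimes f')=f*f'.
\end{align}

\begin{lemma}\label{basic}
The operators $\pi_0$, $\pi_1$, $\iota$, $\Sigma$, $\cF$, the unit
$\C\to\cC$, and $[a]$ for $a=q^{k/2}x^nQ^\beta$ are realizable. So are
their adjoints.
\end{lemma}

\begin{proof}
For the unit take the empty quiver and an output leg with $J=\emptyset$.
For $\Sigma$ take two vertices, with loops $g_1$ and $g_2$ respectively,
input legs $g_1,g_2$ and output leg $g_1\oplus g_2$. The other operators
come from quivers with one vertex:
\begin{center}
\begin{tabular}{c|c|c|c|c}
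operator&loops&further data&input&output\\\hline
$[a]$&$g$&$w=a$&$g$&$g$\\
$\pi_0$&$g$&$\fn=\{g\}$&$g$&$g$\\
$\pi_1$&$g$&$g$ and $g-1$ inverted&$g$&$g$\\
$\iota$&$g$&$\fn=\{g\}$&$g$&$1+g$\\
$\cF$&$g,h$&$W=gh$, $w=q^{1/2}$&$g$&$h$
\end{tabular}
\end{center}
Unless stated otherwise, $W=0$, $\fn=\emptyset$ and the weights are $1$.
In the last row we use
\begin{align}\label{twoloops}
(-q^{1/2})^{-n^2}q^{n/2}=(-1)^nq^{-\binom n2}.
\end{align}
The adjoints are obtained by exchanging inputs and outputs. In each case
(\ref{bound}) holds in both directions.
\end{proof}

\section{The topological vertex as a quiver}

The kernel $K$ used for gluing involves all the irreducible characters
of $G_n$, and not only the unipotent ones. We do not try to remove the
others. We only require that they decouple.

\begin{definition}
An operator $T:\Lambda^{\otimes r}\to\Lambda^{\otimes s}[x][[Q]]$ is
\emph{liftable} if there is an operator
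$T':\cG'^{\otimes r}\to\cG'^{\otimes s}[[Q]]$, independent of $x$, such
that $T\otimes T':\cG^{\otimes r}\to\cG^{\otimes s}[x][[Q]]$ is
realizable.
\end{definition}

By Proposition \ref{compose}, liftable operators are closed under tensor
products, permutations and composition.

\begin{theorem}\label{network}
The multilinear forms
\begin{align*}
s_\lambda\otimes s_\mu\otimes s_\nu\mapsto C_{\lambda\mu\nu},\qquad
s_{\lambda^1}\otimes\cdots\otimes s_{\lambda^r}\mapsto
Z_{\lambda^1\cdots\lambda^r}
\end{align*}
are liftable, by data whose weights do not involve $x$.
\end{theorem}

We prepare the proof with four lemmas.

\subsection{Nilpotent matrices}

\begin{lemma}\label{nilpotent}
The operator $\cF$ is a Hopf endomorphism of $\cC$. The antipode, the
product and the coproduct of $\cN$ are realizable.
\end{lemma}

\begin{proof}
To compute $\cF(f*f')(h)$, fix a subspace $V'$ and sum over the matrices
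$g=\left(\begin{smallmatrix}g_1&y\\0&g_2\end{smallmatrix}\right)$ which
preserve it. In block form,
\begin{align*}
\tr gh=\tr g_1h_{11}+\tr g_2h_{22}+\tr yh_{21}.
\end{align*}
The sum over $y$ gives $q^{n_1n_2}$ if $h$ preserves $V'$, and zero
otherwise. Since $\binom n2=\binom{n_1}2+\binom{n_2}2+n_1n_2$, we get
$\cF(f*f')=\cF f*\cF f'$. As $\cF$ is self-adjoint, it also preserves
$\Delta$.

By definition $(\cF b_n)(h)=1$ and $(\cF\iota b_n)(h)=\psi(\tr h)$. Both
functions restrict to $u_n=Sb_n$ on nilpotent matrices. The $b_n$
generate $\cN$, so on $\cN$ we have
\begin{align*}
\pi_0\cF=\pi_0\cF\iota=S.
\end{align*}
For $f,f'\in\cN$, formula (\ref{disjoint}) applies to $f$ and
$\iota f'$. Therefore
\begin{align*}
\pi_0\cF\Sigma(f\otimes\iota f')=Sf*Sf'=S(f*f').
\end{align*}
Since $S^2=\id$, both $S$ and the product of $\cN$ are compositions of
operators from Lemma \ref{basic}. The coproduct is the adjoint of the
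product, hence a composition of their adjoints.
\end{proof}

It follows that realizable Hopf maps between tensor powers of $\cN$ are
closed under $\boxplus$. In particular $[a]:\cN\to\cN$ is realizable for
every $a\in\Z[q,x]$.

\subsection{Decoupling the unipotent characters}
Define a Hopf map
\begin{align*}
\alpha:\cN\otimes\cN\to\cG,\qquad
\alpha(f\otimes f')=\iota f*\pi_1\cF Sf'.
\end{align*}
The first factor is supported on unipotent matrices, and the second on
matrices without the eigenvalue $1$. By (\ref{disjoint}) we have
$\alpha=\Sigma\circ(\iota\otimes\pi_1\cF S)$. So $\alpha$ and $\alpha^*$
are realizable.

Let $j:\cN\to\cN\otimes\cN$ be the map $f\mapsto f\otimes1$. Then
$\iota=\alpha j$. We put
\begin{align*}
\varepsilon=\alpha\Delta:\cN\to\cG.
\end{align*}
The function $\pi_1\cF SU=\pi_1\cF B$ is the indicator function of the
matrices without the eigenvalues $0,1$. The only subspace contributing
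to $\iota U*\pi_1\cF B$ is the generalized eigenspace for $1$, so
$\varepsilon U$ is the indicator function of all invertible matrices.
Thus
\begin{align*}
\varepsilon u_n=h_n,\qquad\varepsilon z_n=p_n.
\end{align*}

\begin{lemma}\label{Pi}
The Hopf endomorphism
\begin{align*}
\Pi=\varepsilon\iota^*\boxplus\iota\varepsilon^*\boxplus\iota[1-q]\iota^*
\end{align*}
of $\cG=\Lambda\otimes\cG'$ has the form $\id_\Lambda\otimes\Pi'$. The
Hopf map $\varepsilon\varepsilon^*$ multiplies $p_n$ by $q^n-1$ and
kills the primitive elements of $\cG'$.
\end{lemma}

\begin{proof}
For nilpotent $g$ we have $(\iota^*f)(g)=f(1+g)$. Hence
$\iota^*h_n=u_n$, that is, $\iota^*\varepsilon=\id$. The primitive
elements of degree $n$ in $\cN$ are the multiples of $z_n$. So for a
primitive $f\in\cG$ of degree $n$, Lemma \ref{UB} gives
\begin{align*}
\varepsilon^*f=\frac{\langle f,p_n\rangle}{\langle z_n,z_n\rangle}z_n
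=\frac{q^n-1}n\langle f,p_n\rangle z_n.
\end{align*}
By (H3), $\langle p_n,p_n\rangle=n$, and a primitive element of degree
$n$ lies in $\cG'$ exactly when it is orthogonal to $p_n$. This proves
the second assertion, and shows that
$\varepsilon^*\varepsilon=[q-1]$. Therefore
\begin{align*}
\Pi\varepsilon=\varepsilon\boxplus\iota[q-1]\boxplus\iota[1-q]=\varepsilon,
\end{align*}
so $\Pi p_n=p_n$. Since $\Pi$ is self-adjoint, it also preserves the
space of primitive elements orthogonal to $p_n$. These spaces generate
$\cG'$.
\end{proof}

For example, in degree one $\Pi$ acts on functions on $\F_q^\times$ by
\begin{align*}
\Pi f=f(1)+\Big(\sum_gf(g)-(q-1)f(1)\Big)\delta_1.
\end{align*}
It fixes the constants and preserves the functions of sum zero. It is
not a projection, and we will never need to know $\Pi'$.

\begin{lemma}\label{lifthopf}
The antipode, the coproduct and the product of $\Lambda$ are liftable.
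So is $[1+x(q^\gamma-1)]:\Lambda\to\Lambda[x]$, for every integer
$\gamma\geq0$.
\end{lemma}

\begin{proof}
We have $\Pi=\alpha\Pi_0\alpha^*$, where
\begin{align*}
\Pi_0=\Delta j^*\boxplus j\Delta^*\boxplus j[1-q]j^*
\end{align*}
is a Hopf endomorphism of $\cN\otimes\cN$. It is realizable by Lemma
\ref{nilpotent}, and so are $S$, $\Delta$ and $m$ of $\cN\otimes\cN$.
Since $\alpha$ and $\alpha^*$ are Hopf maps,
\begin{align*}
S\Pi=\alpha S\Pi_0\alpha^*,\qquad
\Delta\Pi=(\alpha\otimes\alpha)\Delta\Pi_0\alpha^*,\qquad
\Pi m=\alpha\Pi_0m(\alpha^*\otimes\alpha^*).
\end{align*}
These three operators are therefore realizable. By Lemma \ref{Pi}, they
are the tensor products of $S$, $\Delta$ and $m$ of $\Lambda$ with the
operators $S\Pi'$, $\Delta\Pi'$ and $\Pi'm$ of $\cG'$.

For the last assertion put $a=x(1+q+\cdots+q^{\gamma-1})$. The Hopf map
\begin{align*}
\Pi\boxplus\varepsilon[a]\varepsilon^*
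=\alpha\big(\Pi_0\boxplus\Delta[a]\Delta^*\big)\alpha^*
\end{align*}
is realizable. By Lemma \ref{Pi}, it multiplies $p_n$ by
$1+x^n(q^{\gamma n}-1)$, and on $\cG'$ it equals $\Pi'$, which does not
depend on $x$.
\end{proof}

\subsection{Discs, framing and gluing}

\begin{lemma}\label{liftrest}
The following are liftable: the unit, the scalar product, the vector
$\sum_\lambda Q_e^{|\lambda|}s_\lambda\otimes s_\lambda$, the operators
$[q^{k/2}]$, $\ev$, $\Theta$, $\Theta^{-1}$, and the operator
\begin{align*}
\Xi:s_\lambda\mapsto\frac{s_\lambda\otimes s_\lambda}{s_\lambda(q^\rho)}.
\end{align*}
\end{lemma}

\begin{proof}
The unit is clear. Take one vertex with an inverted loop $g$, and two
legs equal to $g$. With two inputs, this realizes the bilinear form of
$\cG$. With two outputs and weight $Q_e$, it realizes the reproducing
kernel of this form, multiplied by $Q_e^n$ in degree $n$. With one
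input, one output and weight $q^{k/2}$, it realizes $[q^{k/2}]$. All
three satisfy (\ref{bound}), and they split according to (H3).

Next consider the ring homomorphisms $E_U(f)=\langle f,\iota U\rangle$
and $E_B(f)=\langle f,\iota B\rangle$ on $\cG$. Since
$\iota^*p_n=z_n$, Lemma \ref{UB} gives
\begin{align*}
E_U(p_n)=\frac1{q^n-1},\qquad E_B(p_n)=\frac1{1-q^n}.
\end{align*}
The functional $E_U$ is realized by one nilpotent loop $g$ with input
leg $1+g$. It splits because it is multiplicative. Hence $E_U$ and
$\ev=E_U\circ[q^{1/2}]$ are liftable. The hook formula
\cite[I.3, Example 2]{Mac} says
\begin{align*}
E_B(s_\lambda)=q^{\sum_i(i-1)\lambda_i}
\prod_{\square\in\lambda}(1-q^{h(\square)})^{-1}.
\end{align*}
As $E_U=E_BS$ on $\Lambda$, it follows that
\begin{align}\label{ratio}
E_U(s_\lambda)=\theta_\lambda E_B(s_\lambda).
\end{align}

Now take one vertex of weight $q^{1/2}$ with two inverted loops $g,h$.
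Let $gh$ be the input leg, and $g,h$ the output legs. For an irreducible
character $\xi$ of $G_n$, the average of $\xi(gh)$ over the conjugates
of $h$ is $\xi(g)\xi(h)/\xi(1)$. By (\ref{twoloops}), this datum
realizes
\begin{align*}
\Xi_0:\xi\mapsto(-1)^nq^{-\binom n2}\frac{|G_n|}{\xi(1)}\,\xi\otimes\xi
=\frac{\xi\otimes\xi}{E_B(\xi)}.
\end{align*}
Write $\xi=\chi^\lambda*\xi'$ as in (H3). Since
$E_B(\xi)=E_B(\chi^\lambda)E_B(\xi')$, the operator $\Xi_0$ splits, and
its restriction to $\Lambda$ is liftable. Finally (\ref{ratio}) and
$\kappa_{\lambda^t}=-\kappa_\lambda$ give, on $\Lambda$,
\[
\Theta=(\id\otimes E_U)\Xi_0,\qquad\Theta^{-1}=S\Theta S,\qquad
\Xi=\Xi_0\Theta^{-1}[q^{-1/2}].\qedhere
\]
\end{proof}

It remains to assemble the vertex from these operators.

\begin{proof}[Proof of Theorem \ref{network}]
Note that $S\Theta s_\lambda=q^{\kappa_\lambda/2}s_{\lambda^t}$. Formula
(\ref{hopf}) says
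\begin{align*}
\cL=(\ev\otimes\langle\,,\rangle\otimes\ev)\circ
(\Delta S\Theta\otimes\Delta S\Theta),
\end{align*}
so $\cL$ is liftable. The liftable operator
$\Delta S\Theta\otimes\Delta\otimes\big((\id\otimes S\Theta)\Xi\big)$
sends $s_\lambda\otimes s_\mu\otimes s_\nu$ to
\begin{align*}
\frac{q^{(\kappa_\lambda+\kappa_\nu)/2}}{s_\nu(q^\rho)}\sum_{\eta,\eta'}
s_{\lambda^t/\eta}\otimes s_\eta\otimes s_{\eta'}\otimes s_{\mu/\eta'}
\otimes s_\nu\otimes s_{\nu^t}.
\end{align*}
Apply the scalar product to the factors $2,3$, and apply $\cL$ to the
factors $1,5$ and to the factors $4,6$. The result is (\ref{vertex}).
Hence the vertex is liftable.

In (\ref{gluing}), a compact edge contributes the liftable vector
\begin{align}\label{edge}
(\Theta^{\tau_e}\otimes S)\sum_\lambda
Q_e^{|\lambda|}s_\lambda\otimes s_\lambda.
\end{align}
The $j$-th brane contributes $\Theta^{\tau_j}$, and every other
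noncompact edge contributes the unit. The form
$Z_{\lambda^1\cdots\lambda^r}$ is the tensor product of these, followed
by a permutation and by the tensor product of the vertices. So it is
liftable. The variable $x$ has not been used.
\end{proof}

\begin{remark}
Every leg used above involves at most two vertices and paths of length
at most two. So $W$ has degree at most $4$, and the elements of $\fn$
have degree at most $2$. The numbers of vertices and arrows of $\Gamma$
are $O(v+\sum_e|\tau_e|+\sum_j|\tau_j|)$, where $v$ is the number of
torus fixed points of $X$.
\end{remark}

\section{The GW/DT correspondence for toric 3-folds}

\subsection{Open strings}

\begin{proof}[Proof of Theorem \ref{colors}]
Take the datum of Theorem \ref{network}. Let $Z'\in\C[[Q]]$ be the value
at $1\otimes\cdots\otimes1$ of the accompanying form on
$\cG'^{\otimes r}$. Then
\begin{align}\label{factor}
A(\chi^{\lambda^1},\dots,\chi^{\lambda^r})
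=Z_{\lambda^1\cdots\lambda^r}\,Z'.
\end{align}
By (\ref{bound}), only $d=0$ contributes to the constant term of
$A(\chi^\emptyset,\dots,\chi^\emptyset)$. Hence $Z'$ is invertible, and
it cancels in the quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $r=1$, and let $(J,\ell)$ be the leg. The form $A(f)$ depends only
on the restriction of $f$ to invertible matrices, and $\chi^{(n)}$ is
the trivial character. So $A(\chi^{(n)})$ is the sum (\ref{A}) over all
$d$ with $d_J=n$, without any insertion. Multiply the weights at the
vertices in $J$ by $x$, and forget the leg. By (\ref{factor}), the new
datum has
\begin{align*}
A(x,Q)=Z'\sum_{n\geq0}x^nZ_{(n)},\qquad A(0,Q)=Z'Z_X.
\end{align*}
The bound (\ref{bound}) becomes $\sum_id_i\leq c(n(d)+|\beta(d)|)$,
which gives the finiteness.
\end{proof}

\begin{remark}
By Lemma \ref{generated}, each coefficient of $\tilde Z^{(X,D_\tau)}$
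has the form $\sum_{t\in\F_q}N(t)\psi(t)$, where $N(t)$ is a weighted
number of representations with $\tr W=t$. This holds for every
nontrivial $\psi$. By Fourier inversion the coefficient equals
$N(0)-N(1)$, so the theorem can also be stated with point counts alone.
\end{remark}

\begin{example}
For $X=\C^3$ there is a small datum in every framing. Take one vertex of
weight $q^{(|\tau|+1)/2}x$, with nilpotent loops $g_0,\dots,g_{|\tau|}$.
Let $W=0$ if $\tau\geq0$, and
\begin{align*}
W=g_0(1+g_1)\cdots(1+g_{|\tau|})\qquad\text{if }\tau<0.
\end{align*}
There are $q^{n(n-1)}$ nilpotent $n\times n$ matrices, so for
$\tau\geq0$ the inner sum in (\ref{A}) is $q^{(\tau+1)n(n-1)}$. For
$\tau<0$, the identity $\cF U*\cF B=1$ shows that
$\sum_{g_0}\psi(\tr g_0u)=q^{\binom n2}\chi^{(1^n)}(u)$ for $u\in G_n$.
The Steinberg character $\chi^{(1^n)}$ has degree $q^{\binom n2}$ and
vanishes on nontrivial unipotent elements. So the sum of all unipotent
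elements acts as the identity in the Steinberg representation, and the
inner sum is $q^{n(n-1)}$. In both cases
\begin{align*}
A=\sum_{n\geq0}\frac{(-1)^{n(\tau-1)}q^{\tau\binom n2+n^2/2}}
{(1-q)\cdots(1-q^n)}x^n=\tilde Z^{(\C^3,D_\tau)}.
\end{align*}
This series is invariant under $(q,\tau)\mapsto(q^{-1},-1-\tau)$. Under
this symmetry the case $\tau\geq0$ recovers the correspondence of
\cite{LZ}, since for $W=0$ the nilpotency of the loops only rescales $w$.
\end{example}

\subsection{Closed strings}

\begin{proof}[Proof of Theorem \ref{closed}]
Take $r=0$ in the proof of Theorem \ref{network}. For each compact edge,
apply $[1+x(q^{\gamma_e}-1)]$ to the first factor of (\ref{edge}). By
Lemma \ref{lifthopf}, the result is a liftable scalar
$Z(x,Q)\in\C[x][[Q]]$. Thus $A(x,Q)=Z(x,Q)Z'(Q)$ for a datum satisfying
$\sum_id_i\leq c|\beta(d)|$, and $Z'$ is invertible as before. At $x=0$
the inserted operator is the identity. At $x=1$ it is $[q^{\gamma_e}]$,
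which replaces $Q_e$ by $q^{\gamma_e}Q_e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{BPS}]
Theorems \ref{main} and \ref{closed} hold over all the fields
$\F_{q^m}$. Division by $A(0,Q)$ removes the terms with $n(d)=0$ from
(\ref{Omega}). Compare the remaining terms with (\ref{OV}) and
(\ref{GV}), and use the uniqueness of the expansion (\ref{Omega}). If
$\Omega_d\neq0$, then $d$ is a sum of dimension vectors which satisfy
the linear bounds above. So $d$ satisfies them too, and the sums are
finite.
\end{proof}

\section{Quivers without potential}

Let $\mathcal{P}\subset\Z^2$ be the set of lattice points of the polygon
of $X$. Compact toric divisors correspond to its interior points. We
have
\begin{align*}
H_2(X,\Z)=\mathbb{L}=\Big\{l\in\Z^{\mathcal{P}}:
\sum_ml_m=0,\ \sum_ml_mm=0\Big\}.
\end{align*}
Choose a basis $l^1,\dots,l^k$ of $\mathbb{L}$ whose dual basis is nef.
From now on $Q=(Q^{l^1},\dots,Q^{l^k})$ denotes the K\"ahler parameters.
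Each $Q_e$ specializes to a nonconstant monomial in them, so it is
enough to prove Theorem \ref{nogo} in these variables. We study the
classical limit
\begin{align*}
Y(x,Q)=\lim_{q^{1/2}\to1}
\frac{\tilde Z^{(X,D_\tau)}(qx,Q)}{\tilde Z^{(X,D_\tau)}(x,Q)}.
\end{align*}
Up to sign conventions, $\log Y$ is $x\partial_x$ of the disc potential.

\subsection{The classical limit of a quiver series}
The next lemma is well known; compare \cite{KS,PS}.

\begin{lemma}\label{algebraic}
If $\tilde Z^{(X,D_\tau)}=P_C(w)/(P_C(w)|_{x=0})$ as in Theorem
\ref{nogo}, then the coefficient of every power of $x$ in $Y$ is
algebraic over $\C(Q)$.
\end{lemma}

\begin{proof}
Let $\sigma_i$ be the substitution $w_i\mapsto qw_i$, and put
$Y_i=\sigma_iP_C/P_C$. Comparing coefficients in (\ref{PC}) gives
\begin{align*}
1-Y_i=(-q^{1/2})^{C_{ii}}w_i\,
\frac{\big(\prod_j\sigma_j^{C_{ij}}\big)P_C}{P_C}.
\end{align*}
The last fraction is a product of shifts of the $Y_j^{\pm1}$. By
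induction on the degree in $w$, the coefficients of $Y_i$ lie in
$\Z[q^{\pm1/2}]$. The values $y_i$ of $Y_i$ at $q^{1/2}=1$ satisfy
\begin{align*}
y_i+(-1)^{C_{ii}}w_i\prod_jy_j^{C_{ij}}=1.
\end{align*}
After the substitution $w_i=\pm x^{n_i}Q^{\beta_i}$, the Jacobian matrix
of this system with respect to $y$ is the identity modulo $(x,Q)$. Hence
the $y_i$ are algebraic over $\C(x,Q)$, and so is $Y=\prod_iy_i^{n_i}$.
Differentiation in $x$ and evaluation at $x=0$ preserve algebraicity.
\end{proof}

\subsection{The mirror curve}
Let $\Phi(u)=\sum_{m\in\mathcal{P}}a_mu^m$, with $u=(u_1,u_2)$, and put
$a^l=\prod_ma_m^{l_m}$. Writing $\CT$ for the constant term in $u$,
define
\begin{align*}
I_m=\sum_{r\geq1}\frac{(-1)^{r-1}}r
\CT\Big[\Big(\frac{\Phi(u)}{a_mu^m}-1\Big)^r\Big].
\end{align*}
This is a power series in $a^{l^1},\dots,a^{l^k}$, and it vanishes if
$m$ is a corner of the polygon. We normalize $a_m=1$ at the three
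vertices of a triangle of the triangulation, so that each $a_m$ is a
Laurent monomial in the $a^{l^i}$. We use the following part of the open
mirror theorem, conjectured in \cite{AKV} and proved in \cite{FL}; see
also \cite{FLT}.

\begin{theorem}[\cite{FL,FLT}]\label{mirror}
The mirror map
\begin{align*}
Q^l=\pm a^l\exp\Big(\sum_ml_mI_m\Big),\qquad l\in\mathbb{L},
\end{align*}
is an invertible formal change of variables. It makes the $a_m$ elements
of the fraction field $L$ of $\C[[Q]]$. In suitable affine coordinates
on $\Z^2$, depending on the brane and its framing, there are
$c_1,c_2\in L^\times$ such that $\Phi(c_1x,c_2Y)=0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{nogo}]
Suppose that $C$ exists. Let $L_0\subset L$ be the field of elements
algebraic over $\C(Q)$. By Lemma \ref{algebraic}, $Y\in L_0[[x]]$. So
the space
\begin{align*}
V=\Big\{(v_m)\in L^{\mathcal{P}}:\sum_mv_mx^{m_1}Y^{m_2}=0\Big\}
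\end{align*}
is defined by linear equations over $L_0$. It contains the vector
$(a_mc_1^{m_1}c_2^{m_2})$.

The $a^{l^i}$ are algebraically independent, so up to rescaling $\Phi$
is a generic Laurent polynomial with a two-dimensional Newton polygon.
By Bertini's theorem it is irreducible. Hence every Laurent polynomial
relation between $x$ and $Y$ over $L$ is a multiple of
$\Phi(c_1x,c_2Y)$. Newton polygons add under multiplication, so
$\dim V=1$. Thus $V$ is spanned by a vector with entries in $L_0$, and
\begin{align*}
a^l=\prod_m(a_mc_1^{m_1}c_2^{m_2})^{l_m}\in L_0
\qquad\text{for all }l\in\mathbb{L}.
\end{align*}
Comparing transcendence degrees, every $Q^l$ is algebraic over
$\C(a^{l^1},\dots,a^{l^k})$.

Let $m_0$ be an interior point. There is $l\in\mathbb{L}$, supported on
$m_0$ and three corners, with $l_{m_0}\neq0$. Then
$\exp(l_{m_0}I_{m_0})=\pm Q^l/a^l$ is algebraic over
$\C(a^{l^1},\dots,a^{l^k})$. This contradicts Lemma \ref{transcendental}
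below.
\end{proof}

\section{Appendix}

We prove the transcendence statement used in Section 6. It rests on the
familiar logarithmic singularity of the return series of a planar random
walk.

\begin{lemma}\label{transcendental}
Let $m_0$ be an interior point of the polygon, and let $N$ be a nonzero
integer. Then $\exp(NI_{m_0})$ is transcendental over
$\C(a^{l^1},\dots,a^{l^k})$.
\end{lemma}

\begin{proof}
The statement involves only the monomials $a^l$, so we may drop the
normalization and treat all the $a_m$ as independent. Let $\partial$ be
the derivation with $\partial a^l=l_{m_0}a^l$. If $\exp(NI_{m_0})$ is
algebraic, then so is its logarithmic derivative, and hence so is
\begin{align*}
1+\partial I_{m_0}=\sum_{r\geq0}(-1)^r
\CT\Big[\Big(\sum_{m\neq m_0}\frac{a_m}{a_{m_0}}u^{m-m_0}\Big)^r\Big].
\end{align*}
Substitute $a_m/a_{m_0}=-tv_m$, with positive real numbers $v_m$ general
enough that the algebraic equation remains nonzero. With
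$p(u)=\sum_{m\neq m_0}v_mu^{m-m_0}$, the series
$G(t)=\sum_r\CT[p^r]\,t^r$ is then algebraic.

Since $m_0$ is interior, $p$ attains a minimum $\varrho>0$ at some point
$u_0\in\mathbb{R}_{>0}^2$. The numbers $v_mu_0^{m-m_0}/\varrho$ are the
step probabilities of a random walk on $\Z^2$ with mean zero and
nondegenerate covariance. Its probability of being at the origin at time
$r$ is $\varrho^{-r}\CT[p^r]$. By the local limit theorem
\cite[Section 7]{Sp}, this probability is asymptotic to $c/r$, with
$c>0$, along the multiples of the period of the walk. It is zero for the
other $r$. Therefore $G(t)$ is asymptotic to a positive multiple of
$-\log(1-\varrho t)$ as $t$ increases to $1/\varrho$. This is impossible
for an algebraic function, which has a Puiseux expansion at that point.
\end{proof}

\end{document}
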